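\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{On Hecke's functional equation and the proportion of zeros on the critical line\thanks{\textit{Keywords}: Dirichlet series; Hecke groups; extended Selberg class; critical zeros; Gaussian analytic functions. \textit{2020 Mathematics Subject Classification}: 11M41, 11M26, 11F66, 60G15.}}
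\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every signature $(\lambda,k,\gamma)$ with $\lambda>2$, we construct entire Dirichlet series which satisfy Hecke's functional equation and have $100\%$ of their zeros simple and on the critical line. The result is unconditional, and the number of exceptions up to height $T$ is $O(T)$. We then show that every number in $[0,1]$ is the exact proportion of critical zeros of some series of this signature, with coefficients obeying Ramanujan's bound in mean square. In particular, Selberg's positive proportion theorem fails in degree two of the extended Selberg class.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\lambda$ and $k$ be positive numbers and let $\gamma=\pm1$. A Dirichlet series $\phi(s)=\sum_{n\ge1}a(n)n^{-s}$ of signature $(\lambda,k,\gamma)$ is a solution of Hecke's functional equation \cite{hecke36}
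\begin{equation}\label{FE}
\left(\frac{\lambda}{2\pi}\right)^{s}\Gamma(s)\,\phi(s)=\gamma\left(\frac{\lambda}{2\pi}\right)^{k-s}\Gamma(k-s)\,\phi(k-s).
\end{equation}
We write $N(T)$ for the number of its zeros with $0<\im s\le T$, and $N_0(T)$ for the number of these on the critical line $\re s=k/2$.

In 1937, Hecke \cite{hecke37} asked how far the theorems on the zeros of $\zeta(s)$ remain true for such series, and he extended Hardy's theorem to many of them. Lekkerkerker \cite{lekkerkerker} later obtained bounds of the form $N_0(T)\gg T$. Selberg's theorem that $N_0(T)\gg N(T)$ was extended by Hafner \cite{hafner} to the $L$-functions of Hecke eigenforms. Selberg himself \cite{selberg} treated linear combinations of Dirichlet $L$-functions, and Rezvyakova \cite{rezvyakova} treated the Epstein zeta functions of integral binary forms. All of these positive proportion theorems rest on Euler products, either for the series itself or for the terms of a linear combination.

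For such combinations Montgomery conjectured that $N_0(T)\sim N(T)$. Bombieri and Hejhal \cite{bombieri_hejhal} deduced this from the generalized Riemann hypothesis and a hypothesis on the spacing of zeros. Unconditionally, the proportion has recently been shown to exceed $2/3$ for $\zeta(s)$ \cite{claude}, and to be at least $31\%$ for a combination of two Dirichlet $L$-functions \cite{lamzouri}. The work closest in spirit to ours is that of Conrey and Iwaniec \cite{conrey_iwaniec}. Assuming the existence of exceptional characters, they exploit the smallness of the coefficients of a lacunary $L$-function to reach $100\%$ in certain ranges of the height. As far as we know, the literature contains no solution of \eqref{FE} by an ordinary Dirichlet series for which $N_0(T)\sim N(T)$ has been proved.\footnote{Ki \cite{ki} and Nakamura \cite{nakamura} give functions with a functional equation and with all, or all but finitely many, of their nontrivial zeros on the critical line. These functions are not Dirichlet series.}

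Hecke's problem thus contains two basic questions about proportions.
\begin{enumerate}
\item \textbf{The upper extreme}: is there a series of signature $(\lambda,k,\gamma)$ with almost all of its zeros on the critical line?
\item \textbf{The lower extreme}: does Selberg's theorem follow from \eqref{FE} alone, provided that the coefficients satisfy Ramanujan's bound in mean square? Some restriction on their size is needed, since $\zeta(s)\zeta(s-3)$ has no critical zeros.
\end{enumerate}

Our goal is to answer both questions when $\lambda>2$, and to determine all the proportions which occur. The first answer is yes and the second is no. Our Main Theorem \ref{main} states that \emph{for every $\kappa\in[0,1]$ there is such a series with $N_0(T)/N(T)\to\kappa$}. Any finite number of its coefficients may be prescribed.

In Section \ref{sec2} we show that all but $O(T)$ zeros are simple and critical whenever the mean square of the coefficients is smaller, by a power, than it is for a classical cusp form. The argument is the one which Siegel \cite{siegel} applied to Riemann's auxiliary function and which underlies Levinson's method \cite{levinson}. In Section \ref{sec3} we show that this saving occurs when $\lambda>2$, because the Hecke group then has infinite covolume. This gives explicit series with $\kappa=1$ (Theorem \ref{hundred}). In Section \ref{sec4} we combine these series with random weights to obtain the other values of $\kappa$. Section \ref{sec5} contains examples.

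The series in this paper are constructed for the purpose. We claim neither an Euler product nor the pointwise Ramanujan bound for them. We prove nothing new about arithmetic $L$-functions, or about the range $\lambda\le2$, where the space of solutions is finite dimensional.

\subsection{Notation and Definitions}

We write $s=\sigma+it$, $z=x+iy$ and
\[
\Delta(s)=\left(\frac{\lambda}{2\pi}\right)^s\Gamma(s),\qquad \Phi(s)=\Delta(s)\phi(s),\qquad c(n)=a(n)n^{-k/2},\qquad \|\phi\|_\eta^2=\sum_{n=1}^\infty|c(n)|^2n^{2\eta}.
\]

\begin{definition}\label{class}
The class $\cH=\cH(\lambda,k,\gamma)$ consists of the Dirichlet series $\phi$ with real coefficients such that:
\begin{enumerate}
\item $\|\phi\|_\eta<\infty$ for every $\eta<0$, that is, $\sum_{n\le X}a(n)^2\ll_\epsilon X^{k+\epsilon}$;
\item $\Phi(s)$ extends to an entire function, bounded in vertical strips, and $\Phi(s)=\gamma\,\Phi(k-s)$.
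\end{enumerate}
\end{definition}

Such a series converges absolutely for $\sigma>\frac{k+1}{2}$. If $k\ge1$ and $\phi\ne0$, then $\phi(s+\frac{k-1}{2})$ belongs to the extended Selberg class, with degree $2$ and conductor $\lambda^2$ (see \cite{KMPSW}).

The functions $N(T)$ and $N_0(T)$ count zeros with multiplicity, while $N_0^*(T)$ counts only the simple critical zeros. Implied constants may depend on $\lambda$, $k$ and any parameter which has been fixed.

\subsection{Preliminary results}

By Hecke's correspondence \cite{hecke36,ogg}, for coefficients of polynomial growth the second condition in Definition \ref{class} is equivalent to
\begin{equation}\label{modular}
f(-1/z)=\gamma\,(z/i)^kf(z),\qquad\text{where } f(z)=\sum_{n=1}^\infty a(n)e^{2\pi inz/\lambda},\quad y>0.
\end{equation}
In that case $\Phi(s)=\int_1^\infty f(iy)(y^s+\gamma y^{k-s})\,dy/y$. Hence convergence of $\phi$ in the norm $\|\cdot\|_{-1}$ implies locally uniform convergence of $\Phi$. For $0\ne\phi\in\cH$ the zeros of $\Phi$ lie in a vertical strip, and the argument principle gives the usual formula \cite{lekkerkerker}
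\begin{equation}\label{NT}
N(T)=\frac{T}{\pi}\log T+O_\phi(T).
\end{equation}

Suppose that $\sigma$ and $\re w$ are bounded, that $\re(s+w)\ge k/8$ and that $t\ge1$. Stirling's formula then gives
\begin{equation}\label{stirling}
\Delta(s+w)/\Delta(s)\ll t^{\re w}e^{\pi|\im w|}.
\end{equation}

We need two mean value estimates. The first is that of Montgomery and Vaughan \cite{MV},
\begin{equation}\label{MV}
\frac1T\int_{T/2}^{3T}\Big|\sum_n y_nn^{-it}\Big|^2dt\ll\sum_n\Big(1+\frac nT\Big)|y_n|^2.
\end{equation}
For the second, let $\mu_j$ be finitely many real numbers, with at most $Q$ of them (counted with repetition) in any interval of length $1/T$. Then
\begin{equation}\label{sieve}
\frac1T\int_T^{2T}\Big|\sum_jy_je^{i\mu_jt}\Big|^2dt\ll Q\sum_j|y_j|^2.
\end{equation}
This follows by majorizing the indicator of $[T,2T]$ by a Fej\'er kernel and using $2|y_iy_j|\le|y_i|^2+|y_j|^2$.

We also need two facts from probability. Let $\xi$ be a sequence of independent standard Gaussian variables. Let $I$ be bounded and measurable, with $|I(\xi+u)-I(\xi)|\le\Lambda\|u\|_2$ for almost every $\xi$ and all square summable $u$. The Gaussian concentration inequality \cite[\S4.5]{bogachev} states that
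\begin{equation}\label{concentration}
\mathbb P\big(|I-\E I|>\delta\big)\le2\exp\big(-\delta^2/2\Lambda^2\big).
\end{equation}
Bulinskaya's lemma \cite[\S4.5]{cramer} states that a real process with $C^1$ paths and uniformly bounded one-dimensional densities almost surely has no multiple real zero.

\section{An auxiliary function and a criterion for almost all zeros to be critical}\label{sec2}

We begin by splitting $\Phi$ into two conjugate parts. This is the standard smooth approximate functional equation, with a factor $e^{-i\pi w/2}$ adapted to $t>0$. For $\phi\in\cH$ and any $u>0$, put
\[
\Psi(s)=\frac1{2\pi i}\int_{(u)}\Phi(s+w)\,e^{w^2-i\pi w/2}\,\frac{dw}{w}.
\]
For $\sigma>0$ and an arbitrary sequence $c$ of polynomial growth, put
\[
V_s(n)=\frac1{2\pi i}\int_{(u)}\frac{\Delta(s+w)}{\Delta(s)}\,n^{-w}e^{w^2-i\pi w/2}\,\frac{dw}{w},\qquad A_c(s)=\sum_{n=1}^\infty c(n)\,n^{k/2-s}\,V_s(n).
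\]
Neither integral depends on $u$.

\begin{lemma}\label{split}
The function $\Psi$ is entire and
\begin{equation}\label{decomposition}
\Phi(s)=\Psi(s)+\gamma\,\overline{\Psi(k-\bar s)}.
\end{equation}
For $\sigma>0$ we have $\Psi(s)=\Delta(s)A_c(s)$, where $c(n)=a(n)n^{-k/2}$. For bounded $\sigma$ and $t\ge1$,
\begin{equation}\label{growth}
\Psi(s)\ll t^{\max\{\sigma+1,\,k+2\}}e^{-\pi t/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi$ is bounded in vertical strips, $\Psi$ is entire. Move the line of integration to $\re w=-u$, which produces the residue $\Phi(s)$. In the remaining integral use the functional equation and replace $w$ by $-w$. It becomes
\[
-\frac{\gamma}{2\pi i}\int_{(u)}\Phi(k-s+w)\,e^{w^2+i\pi w/2}\,\frac{dw}{w}=-\gamma\,\overline{\Psi(k-\bar s)},
\]
because the coefficients are real. This proves \eqref{decomposition}. For the other assertions take $u=\max\{1,k+2-\sigma\}$. The series $\phi(s+w)$ then converges absolutely, so we may integrate term by term, or bound it trivially and apply Stirling's formula.
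\end{proof}

\begin{lemma}\label{meanvalue}
Let $|\sigma-k/2|\le k/4$ and $T\ge2$. For every sequence $c$ of polynomial growth,
\begin{equation}\label{mv1}
\frac1T\int_{T/2}^{3T}|A_c(s)|^2dt\ll\sum_n|c(n)|^2n^{k-2\sigma}\min\{1,T/n\}.
\end{equation}
If $c$ is supported on $n\le T$, then also
\begin{equation}\label{mv2}
\frac1T\int_{T/2}^{3T}\Big|A_c(s)-\sum_nc(n)n^{k/2-s}\Big|^2dt\ll\sum_n|c(n)|^2n^{k-2\sigma}(n/T)^{k/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $n\le T$, move the line defining $V_s(n)$ to $\re w=-k/8$. The residue at $w=0$ is $1$. Take the sum over $n$ inside the integral, and apply \eqref{stirling}, Minkowski's inequality in $w$, and \eqref{MV}. This gives \eqref{mv2}, and with \eqref{MV} it gives \eqref{mv1} for these $n$. For $n>T$, the same argument on the line $\re w=1$ produces the weight $(T/n)^2(1+n/T)\ll T/n$.
\end{proof}

\begin{theorem}\label{criterion}
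Let $0\ne\phi\in\cH$ and suppose that $\|\phi\|_\eta<\infty$ for some $\eta>0$. Then
\[
N_0^*(T)=N(T)+O_\phi(T).
\]
\end{theorem}

\begin{proof}
We may assume that $\eta\le k/4$. Put $\sigma_0=k/2-\eta$, let $a(n_0)$ be the first nonzero coefficient, and consider the entire function
\[
B(s)=\frac{n_0^s\,\Psi(s)}{a(n_0)\,\Delta(s)}.
\]
Choose $\sigma_1\ge k+3$ so large that $|n_0^s\phi(s)/a(n_0)-1|\le\frac14$ on the line $\sigma=\sigma_1$. On this line, \eqref{decomposition} and \eqref{growth} give $\Psi(s)/\Delta(s)-\phi(s)\ll t^{k+5/2-\sigma_1}$. Hence there is $t_0$ such that
\begin{equation}\label{rightedge}
|B(\sigma_1+it)-1|\le\tfrac12,\qquad t\ge t_0.
\end{equation}
We may suppose that $t_0$ and $T$ are not ordinates of zeros of $B$.

By \eqref{growth}, $B$ grows polynomially in vertical strips as $t\to\infty$. Apply Jensen's formula to $B(w+iT)+\overline{B(\bar w+iT)}$ in a disc centred at $\sigma_1$. It shows that $\re B$ vanishes $O(\log T)$ times on $[\sigma_0,\sigma_1]+iT$, so that $\arg B$ varies by $O(\log T)$ there. Littlewood's lemma \cite[\S9.9]{titchmarsh}, for the zeros $\rho$ of $B$ in $[\sigma_0,\sigma_1]\times[t_0,T]$, now reads
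\[
2\pi\sum_\rho(\re\rho-\sigma_0)=\int_{t_0}^T\log|B(\sigma_0+it)|\,dt-\int_{t_0}^T\log|B(\sigma_1+it)|\,dt+O(\log T).
\]
By \eqref{mv1} and our hypothesis, $\int_{t_0}^T|B(\sigma_0+it)|^2dt\ll T$. By this and \eqref{rightedge}, the right-hand side is at most $O(T)$. Therefore only $O(T)$ of these zeros satisfy $\re\rho\ge k/2$.

Let $P(t)$ be the monic real polynomial whose roots are the zeros of $\Psi(k/2+it)$ in $[t_0,T]$, with multiplicity. Its degree is $O(T)$. Put $\Psi_1(t)=\Psi(k/2+it)/P(t)$. Apply the argument principle to $B$ on $[k/2,\sigma_1]\times[t_0,T]$, with small indentations at the roots of $P$. It shows that the argument of $B(k/2+it)/P(t)$ changes by $O(T)$ from $t_0$ to $T$. The argument of $\Delta(s)n_0^{-s}$ changes by $T\log T+O(T)$, and hence so does that of $\Psi_1$.

It follows that $\Psi_1(t)+\gamma\overline{\Psi_1(t)}$ vanishes for at least $\frac T\pi\log T-O(T)$ distinct $t\in[t_0,T]$. By \eqref{decomposition}, each of these gives a critical zero of $\phi$. If $D$ is the number of distinct critical zeros, then $N(T)\ge2D-N_0^*(T)$. The theorem follows from \eqref{NT}.
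\end{proof}

\section{Hecke groups of infinite covolume and their Dirichlet series}\label{sec3}

From now on $\lambda>2$. Let $G(\lambda)$ be the group generated by $z\mapsto z+\lambda$ and $z\mapsto-1/z$. It acts on the upper half-plane $\mathbb H$ with fundamental domain
\[
\cF=\{z\in\mathbb H:\ |x|<\lambda/2,\ |z|>1\}.
\]

We recall Hecke's construction of automorphic forms \cite{hecke36}, \cite[Chapter I]{ogg}, normalized to the unit disc. Let $g$ map the right half of $\cF$ conformally onto the upper half of the unit disc, sending $i\infty,1,\lambda/2$ to $0,1,-1$. Then $\varrho=g(i)$ lies in $(0,1)$. Schwarz reflection extends $g$ to a function with the following properties.
\begin{itemize}
\item It is holomorphic and $G(\lambda)$-invariant on $\mathbb H$, and $0<|g|<1$. It maps $\cF$ bijectively onto the unit disc with two real slits removed.
\item It is a power series in $e^{2\pi iz/\lambda}$ with real coefficients and a simple zero at the origin.
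\item The functions $g-\varrho$ and $g'$ vanish only on the orbit of $i$, to orders two and one respectively.
\item It is holomorphic near the intervals $\pm[1,\lambda-1]$, on which $|g|=1$ and $g'\ne0$.
\end{itemize}
Define
\begin{equation}\label{defh}
g_1=\sqrt{1-g/\varrho},\qquad h=\left(\frac{\lambda}{2\pi i}\,\frac{g'}{g\,g_1}\right)^{k/2}g_1^{(1-\gamma)/2},
\end{equation}
with the branches which tend to $1$ at $i\infty$. Since $g_1$ has a simple zero at $i$, we have $g_1(-1/z)=-g_1(z)$. So the function in brackets has no zeros or poles in $\mathbb H$, and it is multiplied by $(z/i)^2$ under $z\mapsto-1/z$. Comparing logarithms at $z=i$, we find that $h(-1/z)=\gamma(z/i)^kh(z)$. Moreover, $h$ is a real power series in $e^{2\pi iz/\lambda}$ with constant term $1$. Consequently
\begin{equation}\label{forms}
f=h\cdot F(g),\qquad F(w)=\sum_{\ell=1}^\infty b_\ell w^\ell,
\end{equation}
satisfies \eqref{modular} for every real sequence $b_\ell$ of polynomial growth. The properties above also give, for some $\delta_0>0$,
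\begin{equation}\label{onF}
|h|\ll1,\quad|g|\le e^{-\delta_0y}\quad\text{on }\cF;\qquad |h|\asymp|g'|\asymp1,\quad1-|g|\asymp y\quad\text{on }\cF\cap\{y\le\tfrac12\}.
\end{equation}

The next lemma says that the exponent of convergence of $G(\lambda)$ is less than $1$. This is due to Beardon \cite{beardon}; we include a short proof of the uniform version that we need. Let $E(z,\sigma)=\sum(\im Mz)^\sigma$, where $M$ runs over $G(\lambda)$ modulo translations on the left.

\begin{lemma}\label{eisenstein}
There is $\eta_0$, with $0<\eta_0\le\min\{k/4,1/8\}$, such that $y^\sigma\le E(z,\sigma)\ll y^\sigma$ for $z\in\cF$ and $|\sigma-1|\le2\eta_0$. Moreover, the orbit $\Omega$ of the interval $(1,\lambda-1)$ has full measure in $\mathbb R$.
\end{lemma}

\begin{proof}
Put $\theta=2/\lambda<1$ and $W(w)=(1-\theta^2|w|^2)^{-1}$. For $|w|\le1$ and $x=\re w$, a telescoping sum gives
\begin{equation}\label{contraction}
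\begin{split}
\sum_{m\ne0}\frac{1}{|w+m\lambda|^2}\,W\Big(\frac{-1}{w+m\lambda}\Big)&=\sum_{m\ne0}\frac1{|w+m\lambda|^2-\theta^2}\\
&\le\sum_{m\ne0}\frac1{(x+m\lambda)^2-\lambda^2/4}=\frac1{\lambda^2/4-x^2}\le\theta^2W(w).
\end{split}
\end{equation}
By uniform continuity, if $\eta_0$ is small and $|\sigma-1|\le2\eta_0$, the first sum with $|w+m\lambda|^{2\sigma}$ in place of $|w+m\lambda|^2$ is at most $\theta W(w)$.

Apart from $z$ itself, the points $Mz$ are, up to translation, of the form $w_r$ with $r\ge0$. Here
\[
w_0=\frac{-1}{z+m_0\lambda},\quad m_0\in\mathbb Z,\qquad w_i=\frac{-1}{w_{i-1}+m_i\lambda},\quad m_i\ne0.
\]
For $z\in\cF$ all these points lie in the unit disc, where $W\asymp1$. Since $\im w_i=\im w_{i-1}/|w_{i-1}+m_i\lambda|^2$, we obtain
\[
E(z,\sigma)\ll y^\sigma+y^\sigma\sum_{m_0}|z+m_0\lambda|^{-2\sigma}\sum_{r\ge0}\theta^r\ll y^\sigma.
\]

Next, let $J_0=(-1,1)$ and $J_{r+1}=\{-1/(x+m\lambda):x\in J_r,\ m\ne0\}$. With countably many exceptions, a real number outside $\Omega$ has a translate by a multiple of $\lambda$ which lies in every $J_r$. By \eqref{contraction}, $\int_{J_{r+1}}W\le\theta^2\int_{J_r}W$. Hence $\bigcap J_r$ is a null set.
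\end{proof}

\begin{proposition}\label{basis}
There are constants $C_\ell\asymp\ell^{k/2}$ such that the Dirichlet series $\phi_\ell$ attached to $f_\ell=C_\ell\,hg^\ell$ satisfy $\|\phi_\ell\|_0=1$ and
\begin{equation}\label{bessel}
\Big\|\sum_{\ell\ge1}u_\ell\phi_\ell\Big\|_\eta^2\ll\sum_{\ell\ge1}u_\ell^2\,\ell^{2\eta},\qquad|\eta|\le\eta_0,\quad u_\ell\in\mathbb R.
\end{equation}
If the right-hand side is finite for all $\eta<0$, then $\sum u_\ell\phi_\ell\in\cH$.
\end{proposition}

\begin{proof}
Let $\phi$ be attached to the form \eqref{forms}. The function $|f|^2y^k$ is $G(\lambda)$-invariant. Parseval's identity, the Rankin--Selberg unfolding and Lemma \ref{eisenstein} give
\begin{align*}
\|\phi\|_\eta^2\asymp\int_0^\infty\!\!\int_0^\lambda|f|^2y^{k-1-2\eta}dx\,dy&=\iint_{\cF}|f|^2y^kE(z,1-2\eta)\frac{dx\,dy}{y^2}\\
&\asymp\iint_{\cF}|f|^2y^{k-1-2\eta}dx\,dy.
\end{align*}
By \eqref{onF} and the substitution $w=g(z)$, the part of the last integral with $y\le\frac12$ is
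\[
\ll\iint_{|w|<1}|F(w)|^2(1-|w|)^{k-1-2\eta}\,dA(w)\asymp\sum_\ell b_\ell^2\,\ell^{2\eta-k}.
\]
For $y>\frac12$, \eqref{onF} and Cauchy's inequality give $|f|^2\ll e^{-2\delta_0y}\sum b_\ell^2\ell^{2\eta-k}$. Thus
\[
\|\phi\|_\eta^2\ll\sum_\ell b_\ell^2\,\ell^{2\eta-k}.
\]
The image of $\cF\cap\{y\le\frac12\}$ contains the annulus $e^{-\delta_0/2}<|w|<1$, apart from the slits. So for $F(w)=w^\ell$ we also have the lower bound $\|\phi\|_0^2\gg\ell^{-k}$. This proves $C_\ell\asymp\ell^{k/2}$ and \eqref{bessel}. The last assertion follows from Hecke's correspondence.
\end{proof}

We can now answer the first question of the Introduction.

\begin{theorem}\label{hundred}
Let $\lambda>2$, $k>0$ and $\gamma=\pm1$. Every nonzero finite real linear combination of the series $\phi_\ell$ belongs to $\cH(\lambda,k,\gamma)$ and satisfies
\[
N_0^*(T)=N(T)+O(T).
\]
For any $n_1$, the coefficients $a(1),\dots,a(n_1)$ of such a combination may be any prescribed real numbers.
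\end{theorem}

\begin{proof}
By \eqref{bessel}, such a combination has $\|\phi\|_{\eta_0}<\infty$, so Theorem \ref{criterion} applies. The first nonzero coefficient of $\phi_\ell$ has index $\ell$. Prescribing the initial coefficients therefore amounts to solving a triangular system. We may add $\phi_{n_1+1}$ to ensure that the result is nonzero.
\end{proof}

Write $\phi_\ell(s)=\sum_nc_\ell(n)n^{k/2-s}$. Taking $\eta=\pm\eta_0$ in \eqref{bessel} shows that the unit vector $c_\ell$ is concentrated on $n\asymp\ell$:
\begin{equation}\label{localized}
\sum_nc_\ell(n)^2=1,\qquad\sum_nc_\ell(n)^2\max\Big\{\frac n\ell,\frac\ell n\Big\}^{2\eta_0}\ll1.
\end{equation}
We shall also need to know that these coefficients, unlike Hecke eigenvalues, have no multiplicative correlations in the limit.

\begin{lemma}\label{decorrelation}
Let $p\ne q$ be coprime positive integers. For every $U\in C_0(0,\infty)$,
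\[
\sum_{d=1}^\infty c_\ell(pd)\,c_\ell(qd)\,U(d/\ell)\longrightarrow0,\qquad\ell\to\infty.
\]
The convergence is uniform for $U$ in a compact subset of $C_0(0,\infty)$.
\end{lemma}

\begin{proof}
As functionals of $U$, these sums have norm at most $1$. By uniqueness for the Laplace transform, the functions $U(v)=v^ke^{-4\pi pquv/\lambda}$, $u>0$, span a dense subspace of $C_0(0,\infty)$. It is therefore enough to treat one of them. By Parseval's identity, the sum is then a bounded multiple of
\begin{equation}\label{oscillatory}
\int_0^\lambda h(qz)\overline{h(pz)}\,\Big(g(qz)\overline{g(pz)}\Big)^\ell dx,\qquad z=x+iu/\ell.
\end{equation}
The invariant function $y^{k/2}|hg^\ell|$ is $O(\ell^{-k/2})$ on $\cF$ by \eqref{onF}, and hence on all of $\mathbb H$. So the integrand in \eqref{oscillatory} is bounded uniformly in $x$ and $\ell$.

By their transformation laws, $g$ and $h$ continue holomorphically across $\Omega$, and $|g|=1$ there. On the open set of full measure where $px,qx\in\Omega$, the integrand is therefore $b(x)e^{i\ell\vartheta(x)}+o(1)$. Here $b$ is bounded and independent of $\ell$, and $e^{i\vartheta(x)}=g(qx)/g(px)$.

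The real analytic phase $\vartheta$ is not constant on any interval. Otherwise $g(qz)/g(pz)$ would be constant on $\mathbb H$, contrary to its behaviour at $i\infty$. By dominated convergence and the Riemann--Lebesgue lemma, \eqref{oscillatory} tends to zero.
\end{proof}

\section{The zeros of a class of random Dirichlet series}\label{sec4}

We shall add the series $\phi_\ell$ with Gaussian weights. Our first lemma shows that the variance contributed by a dyadic block is nearly independent of $t$. We write $\ell\sim M$ for $M\le\ell<2M$.

\begin{lemma}\label{variance}
Fix $0<\epsilon<1$ and a continuous function $\chi:(0,\infty)\to[0,1]$ of compact support. For $\ell\sim M$, let $0\le w_\ell\ll1/M$ and put
\[
D_\ell(t)=\sum_nc_\ell(n)\chi(n/M)n^{-it},\qquad d_\ell=\sum_nc_\ell(n)^2\chi(n/M)^2.
\]
As $M\to\infty$, uniformly for $T\ge M^{1+\epsilon}$,
\[
\frac1T\int_T^{2T}\bigg\{\Big|\sum_{\ell\sim M}w_\ell\big(|D_\ell(t)|^2-d_\ell\big)\Big|^2+\Big|\sum_{\ell\sim M}w_\ell D_\ell(t)^2\Big|^2\bigg\}dt\longrightarrow0.
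\]
\end{lemma}

\begin{proof}
Put $C(m,n)=\chi(m/M)\chi(n/M)\sum_\ell w_\ell c_\ell(m)c_\ell(n)$. The two sums in the statement are
\[
S_1(t)=\sum_{m\ne n}C(m,n)(n/m)^{it},\qquad S_2(t)=\sum_{m,n}C(m,n)(mn)^{-it}.
\]
By \eqref{bessel} with $\eta=0$, the matrix $C$ has operator norm $O(1/M)$. It has $O(M)$ nonzero rows, so
\begin{equation}\label{HS}
\sum_{m,n}C(m,n)^2\ll1/M.
\end{equation}

In $S_2$, the divisor bound shows that an interval of length $1/T$ contains $O(M^{\epsilon/2}(1+M^2/T))$ of the frequencies $\log mn$. By \eqref{sieve} and \eqref{HS}, the mean square of $S_2$ is $O(M^{-\epsilon/2})$.

In $S_1$, write $m/n=p/q$ in lowest terms, call $\max\{p,q\}$ the height of $(m,n)$, and fix $H\ge1$. The pairs of height at most $H$ give finitely many frequencies. The coefficient $\sum_dC(pd,qd)$ of each of them tends to zero, by Lemma \ref{decorrelation} applied to the compact family $U(v)=\chi(prv)\chi(qrv)$, $1\le r\le2$.

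The logarithms of distinct fractions with height in $(B,2B]$ differ by $\gg B^{-2}$, and each such fraction comes from $O(M/B)$ pairs. Among the pairs of height greater than $H$, the number whose frequency lies in a given interval of length $1/T$ is therefore
\[
\ll\sum_{B=2^iH\ll M}\Big(1+\frac{B^2}T\Big)\frac MB\ll\frac MH+\frac{M^2}T.
\]
By \eqref{sieve} and \eqref{HS}, these pairs contribute $O(1/H+M/T)$ in mean square. Let $M\to\infty$ and then $H\to\infty$.
\end{proof}

Let $\cE$ be the space of entire functions which are real on the real axis, with the topology of locally uniform convergence. For $\phi\in\cH$, $T\le t\le2T$ and $L=\log T$, define $X_{T,t}[\phi]\in\cE$ by
\begin{equation}\label{localprocess}
X_{T,t}[\phi](\tau)=\frac{\gamma^{1/2}\,\Phi\big(\frac k2+it+\frac{i\tau}L\big)}{\sqrt2\,\big|\Delta\big(\frac k2+it\big)\big|}.
\end{equation}
Its real zeros correspond to critical zeros of $\phi$. By the \emph{law} of $X_{T,t}[\phi]$ we mean its distribution when $t$ is uniform in $[T,2T]$.

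For a probability measure $\nu$ on $[0,1]$, let $\bX_\nu$ be the centred Gaussian element of $\cE$ with covariance
\[
\E\,\bX_\nu(\tau)\bX_\nu(\tau')=\int_0^1\cos\big(\omega(\tau-\tau')\big)\,d\nu(\omega),
\]
and put $\kappa(\nu)=\big(\int_0^1\omega^2d\nu(\omega)\big)^{1/2}$. The density of zeros of $\bX_\nu$ is known (see Feldheim \cite{feldheim}); we repeat the short computation in the next proof.

\begin{lemma}\label{counting}
Suppose that $1$ lies in the support of $\nu$. Let $\psi_T\in\cH$, and suppose that the law of $X_{T,t}[\psi_T]$ converges to that of $\bX_\nu$ along some sequence $T\to\infty$. Then, along this sequence, the zeros of $\psi_T$ with ordinate in $(T,2T+1)$ include at least
\[
\big(\kappa(\nu)+o(1)\big)\frac{TL}\pi\quad\text{simple critical zeros and}\quad\big(1-\kappa(\nu)+o(1)\big)\frac{TL}\pi\quad\text{zeros off the critical line.}
\]
\end{lemma}

\begin{proof}
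For $X\in\cE$, let $Z_1(X)$ be the number of simple real zeros in $(0,1)$, and let $Z_2(X)$ be the number of non-real zeros with $0<\re\tau<1$. Both are taken to be $0$ if $X\equiv0$.

At $\tau=x+iy$ we have $\E\bX_\nu^2=1$ and $\E|\bX_\nu|^2=R(y):=\int\cosh(2\omega y)\,d\nu(\omega)$. The real and imaginary parts of $\bX_\nu(\tau)$ are therefore independent, with variances $(R(y)\pm1)/2$. For $a,b\ge0$, the mean of $\log|a\cos\alpha+ib\sin\alpha|$ over $\alpha$ is $\log\frac{a+b}2$. Polar coordinates thus give
\[
\E\log|\bX_\nu(x+iy)|=u(y)+\text{const},\qquad u(y)=\tfrac12\operatorname{arccosh}R(y).
\]
Taking the Laplacian in the sense of distributions, we see that the expected counting measure of the zeros is $\frac1{2\pi}u''(y)\,dx\,dy$. In particular, the even function $u$ is convex. Since $R(y)=1+2\kappa(\nu)^2y^2+O(y^4)$, we have $u'(0^+)=\kappa(\nu)$. Since $1$ is in the support of $\nu$, we have $u'(+\infty)=1$. Real zeros are almost surely simple by Bulinskaya's lemma. Hence
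\[
\E Z_1(\bX_\nu)=\frac{\kappa(\nu)}\pi,\qquad\E Z_2(\bX_\nu)=\frac{1-\kappa(\nu)}\pi.
\]

By Hurwitz's theorem and the symmetry of the zeros under conjugation, $Z_1$ and $Z_2$ are lower semicontinuous on $\cE$. Therefore
\[
\liminf\frac1T\int_T^{2T}Z_i(X_{T,t}[\psi_T])\,dt\ge\E Z_i(\bX_\nu),\qquad i=1,2.
\]
A zero of $\psi_T$ with ordinate $t'$ is counted only when $t'-1/L<t<t'$, and the lemma follows.
\end{proof}

For $\beta>0$ and independent standard real Gaussian variables $\xi_\ell$, define
\begin{equation}\label{random}
\phi^{(\beta)}=\sum_{\ell=1}^\infty\xi_\ell\,v_\ell\,\phi_\ell,\qquad v_\ell^2=\log^\beta(\ell+1)-\log^\beta\ell\asymp\frac{\log^{\beta-1}(2\ell)}\ell.
\end{equation}
By Proposition \ref{basis}, $\phi^{(\beta)}\in\cH$ almost surely. Let $\nu_\beta$ have density $\beta(1-\omega)^{\beta-1}$ on $[0,1]$, so that
\begin{equation}\label{kappabeta}
\kappa_\beta:=\kappa(\nu_\beta)=\sqrt{\frac2{(\beta+1)(\beta+2)}}.
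\end{equation}
Finally, put $T_j=\exp\sqrt j$.

\begin{proposition}\label{limit}
Let $\phi^{(\beta_1)},\dots,\phi^{(\beta_m)}$ be independent series of the form \eqref{random}. For almost every realization of these series, the joint law of the functions
\[
L^{-\beta_i/2}X_{T,t}[\phi^{(\beta_i)}],\qquad1\le i\le m,
\]
converges, as $T=T_j\to\infty$, to that of independent functions $\bX_{\nu_{\beta_i}}$. The limit is unchanged if a finite linear combination of the $\phi_\ell$ is added to any of the series.
\end{proposition}

\begin{proof}
Fix $R>0$. For a family $Y=(Y_t)$ of entire functions, put
\[
\mathcal N(Y)^2=\frac1T\int_T^{2T}\sup_{|\tau|\le R}|Y_t(\tau)|^2dt.
\]
Let $\varpi_t=\gamma^{1/2}\Delta(\frac k2+it)/|\Delta(\frac k2+it)|$. For a real sequence $c$, define
\[
Y_t[c](\tau)=\varpi_t\,\frac{\Delta(s)}{\Delta(\frac k2+it)}\,A_c(s),\qquad s=\frac k2+it+\frac{i\tau}L.
\]
By Stirling's formula, the quotient of gamma factors is $e^{i\tau}(1+O(1/L))$ for bounded $\tau$. If $c$ is the sequence of normalized coefficients of $\phi$, then Lemma \ref{split} gives
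\[
\sqrt2\,X_{T,t}[\phi](\tau)=Y_t[c](\tau)+\overline{Y_t[c](\bar\tau)}.
\]
Bound the supremum over $|\tau|\le R$ by the area integral over $|\tau|\le R+1$, and use \eqref{mv1}. For large $T$ this yields
\begin{equation}\label{normbound}
\mathcal N(Y[c])^2\ll\sum_nc(n)^2\min\{1,(T/n)^{2\eta_0}\}.
\end{equation}
In particular $\mathcal N(X_{T,\cdot}[\phi])\ll\|\phi\|_0$, which proves the last assertion of the proposition. We prove the first in three steps.

\medskip
\emph{Step 1: approximation by short blocks.} Consider one value of $\beta$. Let $c=L^{-\beta/2}\sum\xi_\ell v_\ell c_\ell$ and $X_t=L^{-\beta/2}X_{T,t}[\phi^{(\beta)}]$. By \eqref{localized},
\[
\sum_nc_\ell(n)^2\min\{1,(T/n)^{2\eta_0}\}\ll\min\{1,(T/\ell)^{2\eta_0}\}.
\]
Also $\sum_{\ell\le T}v_\ell^2\sim L^\beta$ and $\sum_{\ell>T}v_\ell^2(T/\ell)^{2\eta_0}\ll L^{\beta-1}$. Since the $\xi_\ell$ are independent, \eqref{normbound} gives
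\begin{equation}\label{tight}
\E\,\mathcal N(X)^2\ll1.
\end{equation}

Fix a small $\epsilon>0$ and a large $K$. Take $\chi$ as in Lemma \ref{variance}, equal to $1$ on $[1/K,K]$. Let $M$ run over the powers of $2$ in $[T^\epsilon,T^{1-\epsilon}]$, and put
\[
c'(n)=L^{-\beta/2}\sum_M\chi(n/M)\sum_{\ell\sim M}\xi_\ell v_\ell c_\ell(n).
\]
We estimate $\E\,\mathcal N(Y[c-c'])^2$ by \eqref{normbound}. The omitted values of $\ell$ contribute $O(\epsilon^\beta+\epsilon)+o(1)$. By \eqref{localized}, the cutoff $\chi$ contributes $O(K^{-2\eta_0})$. Put $\delta=\epsilon^\beta+\epsilon+K^{-2\eta_0}$. Here, and in the terms $O(\delta)$ and $O(\sqrt\delta)$ below, the implied constants do not depend on $\epsilon$ or $K$.

The sequence $c'$ is supported on $n\ll_\chi T^{1-\epsilon}$. We make three replacements in $Y[c']$:
\begin{itemize}
\item $V_s(n)$ by $1$, using \eqref{mv2};
\item the quotient of gamma factors by $e^{i\tau}$;
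\item $n^{-i\tau/L}$ by $M^{-i\tau/L}$ in the term of index $M$, which has relative error $O_\chi(1/L)$.
\end{itemize}
By \eqref{MV}, the independence of the $\xi_\ell$ and the area integral as before, each replacement has an error $o(1)$ in $\E\,\mathcal N^2$. With $\omega_M=1-\log M/L$, we conclude that
\begin{equation}\label{approx}
\E\,\mathcal N(Y[c]-\widetilde Y)^2\le O(\delta)+o(1),\qquad\widetilde Y_t(\tau)=\varpi_tL^{-\beta/2}\sum_Me^{i\omega_M\tau}\sum_{\ell\sim M}\xi_\ell v_\ell D_\ell(t).
\end{equation}

\medskip
\emph{Step 2: the covariance.} For fixed $t$ and real $\tau,\tau'$, the covariance of $\sqrt2\re\widetilde Y_t$ at $\tau$ and $\tau'$ equals
\[
L^{-\beta}\sum_M\bigg\{\cos\big(\omega_M(\tau-\tau')\big)\sum_{\ell\sim M}v_\ell^2|D_\ell(t)|^2+\re\Big(\varpi_t^2e^{i\omega_M(\tau+\tau')}\sum_{\ell\sim M}v_\ell^2D_\ell(t)^2\Big)\bigg\}.
\]
Apply Lemma \ref{variance} to each block, with $w_\ell=v_\ell^2/\sum_{\ell'\sim M}v_{\ell'}^2$. With an error $o(1)$ in the mean over $t$, we may drop the second term and replace $|D_\ell(t)|^2$ by $d_\ell$. By \eqref{localized}, $d_\ell=1+O(K^{-2\eta_0})$. By the definition of $v_\ell$, what remains is a Riemann--Stieltjes sum for $\int_\epsilon^{1-\epsilon}\cos((1-\alpha)(\tau-\tau'))\,d(\alpha^\beta)$.

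Together with \eqref{tight} and \eqref{approx}, this gives
\[
\frac1T\int_T^{2T}\bigg|\E X_t(\tau)X_t(\tau')-\int_0^1\cos\big(\omega(\tau-\tau')\big)\,d\nu_\beta(\omega)\bigg|\,dt\le O(\sqrt\delta)+o(1).
\]
Since $\delta$ is arbitrarily small, the left-hand side tends to zero.

Now let both $t$ and the Gaussian weights be random. For each $t$, our $m$ functions are independent, centred and Gaussian. Their finite-dimensional distributions at real points therefore converge to those of the $\bX_{\nu_{\beta_i}}$. Their laws are tight in $\cE^m$, by Montel's theorem and \eqref{tight}, which holds for every $R$. This proves the required convergence on average over the weights.

\medskip
\emph{Step 3: a single realization.} Let $F$ be a bounded function on $\cE^m$ which is Lipschitz for the supremum norm on some disc. Let $I_T(\xi)$ be the mean over $t\in[T,2T]$ of its value at our $m$ functions. By Step 2, $\E I_T$ tends to the expected value of $F$ under the limit law.

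The numbers $v_\ell$ are bounded. So \eqref{normbound} and \eqref{bessel} with $\eta=0$ give
\[
|I_T(\xi+u)-I_T(\xi)|\ll L^{-\beta/2}\|u\|_2,\qquad\beta=\min_i\beta_i.
\]
By \eqref{concentration}, the probability that $|I_{T_j}-\E I_{T_j}|$ exceeds a given positive number is at most $2\exp(-c_0j^{\beta/2})$ for some $c_0>0$. By the Borel--Cantelli lemma, $I_{T_j}-\E I_{T_j}\to0$ almost surely. Since $\cE^m$ is separable, countably many such functions $F$ suffice to test weak convergence. This completes the proof.
\end{proof}

We are ready for our Main Theorem.

\begin{theorem}\label{main}
Let $\lambda>2$, $k>0$, $\gamma=\pm1$ and $0\le\kappa\le1$. Then there is a nonzero $\phi\in\cH(\lambda,k,\gamma)$ such that
\[
\lim_{T\to\infty}\frac{N_0(T)}{N(T)}=\lim_{T\to\infty}\frac{N_0^*(T)}{N(T)}=\kappa.
\]
For any $n_1$, its coefficients $a(1),\dots,a(n_1)$ may be any prescribed real numbers.
\end{theorem}

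\begin{proof}
The case $\kappa=1$ is Theorem \ref{hundred}. In the other cases it suffices to obtain the proportion $\kappa$ among the zeros with ordinate in $(T_j,2T_j+1)$. Indeed, $T_{j+1}/T_j\to1$, so \eqref{NT} then gives the same proportion in $(T,2T]$ as $T\to\infty$, and we may sum over dyadic intervals.

Let $0<\kappa<1$. By \eqref{kappabeta} there is $\beta>0$ with $\kappa_\beta=\kappa$. Take a realization of $\phi^{(\beta)}$ for which Proposition \ref{limit} holds, and add a finite combination of the $\phi_\ell$ to obtain the prescribed coefficients. The two lower bounds of Lemma \ref{counting} add up to $(1+o(1))TL/\pi$. By \eqref{NT}, this is the total number of zeros in the interval. Both lower bounds are therefore asymptotic equalities, as required.

It remains to treat $\kappa=0$. Take independent series $\phi^{(1)},\phi^{(2)},\dots$, and fix a realization for which Proposition \ref{limit} holds for every initial segment of this sequence. Delete from each series the terms with $\ell\le n_1$. Let $\psi_0$ be a finite combination of the $\phi_\ell$ with the prescribed coefficients.

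Say that $\psi\in\cH$ has property $P(m,j)$ if it is nonzero and has at least $(1-2\kappa_m)\frac{T_j}\pi\log T_j$ zeros off the critical line with ordinate in $(T_j,2T_j+1)$. By Hurwitz's theorem, this property is preserved by sufficiently small perturbations in the norm $\|\cdot\|_{-1}$.

\begin{claim}\label{induction}
Let $\epsilon_1,\dots,\epsilon_m>0$ and $\psi_m=\psi_0+\sum_{i\le m}\epsilon_i\phi^{(i)}$. There is $j_m$ such that $\psi_m+\epsilon\phi^{(m+1)}$ has property $P(m,j)$ for all $j\ge j_m$ and all $\epsilon\ge0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{induction}]
Suppose that the property fails along a sequence of pairs $(j,\epsilon)$ with $j\to\infty$. Put $L=\log T_j$, and divide the series by the Euclidean length of
\[
\big(\epsilon_1L^{1/2},\dots,\epsilon_mL^{m/2},\epsilon L^{(m+1)/2}\big).
\]
Along a subsequence, the corresponding unit vectors tend to some $(0,\dots,0,p,q)$. By Proposition \ref{limit}, the law of \eqref{localprocess} for the normalized series converges to that of $p\bX_{\nu_m}+q\bX_{\nu_{m+1}}$. This is the law of $\bX_\nu$ with $\nu=p^2\nu_m+q^2\nu_{m+1}$. Since $\kappa(\nu)\le\kappa_m$, we have contradicted Lemma \ref{counting}.
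\end{proof}

We now choose the $\epsilon_i$ inductively, starting with $\epsilon_1=1$. Given $\epsilon_1,\dots,\epsilon_m$, take $j_m$ from the claim, larger than all its predecessors. If $m\ge2$, then $\psi_m$ has the finitely many properties $P(m-1,j)$ with $j_{m-1}\le j<j_m$. So does every member of $\cH$ within some distance $\delta_m>0$ of $\psi_m$ in the norm $\|\cdot\|_{-1}$. Put $\delta_1=1$, and choose $\epsilon_{m+1}>0$ with
\[
\epsilon_{m+1}\,\|\phi^{(m+1)}\|_{-1/m}\le2^{-m}\min\{\delta_1,\dots,\delta_m\}.
\]
The sequence $\psi_m$ converges in every norm $\|\cdot\|_\eta$ with $\eta<0$. Its limit $\phi$ lies in $\cH$, since \eqref{modular} passes to the limit, and it has the prescribed coefficients. For $m\ge2$ we have $\|\phi-\psi_m\|_{-1}<\delta_m$. Hence $\phi$ has property $P(m-1,j)$ whenever $j_{m-1}\le j<j_m$. Since $\kappa_m\to0$, almost all zeros of $\phi$ lie off the critical line.
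\end{proof}

\begin{remark}
For $\kappa=1$ the series are given explicitly by the conformal map $g$ and \eqref{defh}. For $\kappa<1$ our proof gives only their existence.
\end{remark}

\section{A class of examples}\label{sec5}

\begin{example}[The functional equation of a modular $L$-function]
The $L$-function of a newform of even weight $k$ on $\Gamma_0(q)$ has real coefficients and signature $(\sqrt q,k,\gamma)$, where $\gamma$ is its root number. Theorem \ref{main} applies as soon as $q\ge5$. This includes the $L$-function of every elliptic curve over $\mathbb Q$. For each $\kappa\in[0,1]$ and each $n_1$, there is thus an entire Dirichlet series with the same functional equation and the same first $n_1$ coefficients whose proportion of critical zeros is exactly $\kappa$.
\end{example}

\begin{example}[The extended Selberg class]
Take $k=1$ and $\lambda=\sqrt q$ for any real $q>4$. The nonzero members of $\cH$ are then entire functions in the extended Selberg class, of degree $2$ and conductor $q$. For each such conductor, the class contains a function with $N_0^*(T)\sim N(T)$ and another with $N_0(T)=o(N(T))$.
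\end{example}

\begin{example}[The error term in Theorem \ref{hundred}]
The numbers $\phi_1(k+2)$ and $\phi_2(k+2)$ are real, so some nonzero real combination $\phi$ of $\phi_1$ and $\phi_2$ vanishes at $s=k+2$. This point lies in the half-plane of absolute convergence. By almost periodicity and Rouch\'e's theorem, $\phi$ has $\gg T$ zeros with $\sigma>k+1$ and $0<t\le T$. Hence $N(T)-N_0(T)\asymp T$ for this series, and the error term in Theorems \ref{criterion} and \ref{hundred} cannot be improved in general.
\end{example}

\begin{example}[Coefficients of the size of a cusp form]
For $\beta=1$, \eqref{localized} shows that the random series \eqref{random} satisfies
\[
\E\sum_{n\le X}\frac{a(n)^2}{n^k}=\log X+O(1).
\]
This is the order of growth which the Rankin--Selberg method gives for a classical cusp form. By \eqref{kappabeta} and the proof of Theorem \ref{main}, the proportion of critical zeros of this series is almost surely $1/\sqrt3$.
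\end{example}

\end{document}
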